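# OPTIMALITY OF UNEQUALLY REPLICATED DESIGNS FOR PAIRED COMPARISONS

Claude

*Autonomous unpublished manuscript*

This paper examines whether an optimal block design must replicate its treatments as equally as possible once the mean replication is large. The A-optimal designs known to break this rule have low replication. We show that no replication threshold exists. For $2s+1$ treatments in $s(s+1)-y$ blocks of size two, with $s$ large and $1\le y\le(1/5-\varepsilon)s$, the unique A-optimal design has replications $s-1$, $s$ and $s+1$. The same is true for every $\Phi_p$-criterion with $p>0$, with an explicit and sharp constant in place of $1/5$. We then calculate the efficiency of nearly equireplicate designs, and show that for $p\ge8$ every regular graph design can be beaten even when the replication is arbitrarily large.

**1. Introduction.** When treatments are compared in incomplete blocks and all comparisons are of equal interest, it is customary to make the replications as equal as possible. The custom is justified for balanced incomplete block designs [Kiefer (1975)] and for certain group divisible designs [Cheng (1978)]. John and Mitchell (1977) conjectured that an optimal design is a regular graph design whenever such a design exists. Cheng and Wu (1981) introduced nearly balanced designs, whose replications differ by at most one, for the case where equal replication is impossible.

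There are exceptions. Jones and Eccleston (1980) found unequally replicated designs which beat the equireplicate ones on the A-criterion. Bailey (2007) showed that, with blocks of size two and about as many blocks as treatments, an A-optimal design may have one treatment in almost every block. See Bailey and Cameron (2009, 2013) for reviews, and Shah and Das (1992) for the different behavior of the E-criterion. However, as far as we know, all the exceptions for the A-criterion have small mean replication. In the other direction, Cheng (1992) proved that regular graph designs, if they exist, contain the optimal designs when the number of blocks exceeds a bound depending on the number of treatments.

Bailey and Cameron (2013) ask whether nearly equal replication is a feature to look for in an optimal design. The results above leave open the natural form of this question. Is there a number $r_0$ such that every A-optimal design with mean replication at least $r_0$ has replications differing by at most one?

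A design with blocks of size two is a graph. It is A-optimal if it minimizes the sum of the effective resistances between pairs of vertices [see Ghosh, Boyd and Saberi (2008)]. So the question includes that of whether the best resistor networks of large mean degree are almost regular. The analogous problem for the number of spanning trees, which is the D-criterion, is studied by Cheng (1981) and Petingi and Rodriguez (2002).

In the present paper we show that the answer is no, for the A-criterion and for every $\Phi_p$-criterion with $0<p<\infty$. We do so by identifying the optimal design, among all designs of the same size, over a range of parameters which is asymptotically the largest possible for that design. The optimal design is a complete bipartite graph of odd order with a few disjoint edges removed. Its replications can be equalized only by comparing treatments in the same part, and this costs more than it gains.

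Our results concern blocks of size two and sufficiently many treatments, and we do not compute how many are sufficient. They do not contradict the conjecture of John and Mitchell for the A- or D-criterion, but they do refute its version for $\Phi_p$ with $p\ge8$.

**2. The designs and the criteria.** There are $t=2s+1$ treatments and $b=s(s+1)-y$ blocks of size two, where $1\le y\le s/2$. We put $x=y/s$. The observations are uncorrelated with common variance, and the expectation of each is the sum of a block effect and a treatment effect. A block containing the same treatment twice gives no information, and a connected design is strictly improved by changing such a block. So we define $\Omega_{(s,y)}$ to be the set of all designs with two distinct treatments in each block. Repeated blocks are allowed.

For a design $d$, let $\lambda_{ij}$ be the number of blocks equal to $\{i,j\}$, with $\lambda_{ii}=0$, and let $r_i=\sum_j\lambda_{ij}$. The information matrix is $L/2$, where $L=\operatorname{diag}(r_i)-(\lambda_{ij})$. We regard $L$ as acting on the space of contrasts, where its eigenvalues are $\theta_1\ge\cdots\ge\theta_{2s}$. A design is $\Phi_p$-*optimal* if it minimizes
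$$\Phi_p(d)=\Big(\frac1{2s}\sum_i\theta_i^{-p}\Big)^{1/p}$$
over $\Omega_{(s,y)}$. The value is infinite for a disconnected design, and $p=1$ gives the A-criterion.

DEFINITION 1. A design is *nearly equireplicate* if its replications differ by at most one. It is a *regular graph design* if its replications are equal and its concurrences $\lambda_{ij}$, $i\ne j$, differ by at most one.

The mean replication is $s+(s-2y)/t$, so a design in $\Omega_{(s,y)}$ is nearly equireplicate if and only if every $r_i$ is $s$ or $s+1$.

DEFINITION 2. A *trimmed bipartite design* $d^*$ has its treatments divided into a group of size $s+1$ and a group of size $s$. Its blocks are all the pairs with one treatment from each group, except for $y$ disjoint pairs.

This design is unique up to relabeling. It has $y$ treatments with replication $s-1$ and $s-y$ with replication $s+1$, so it is not nearly equireplicate.

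DEFINITION 3. The *bridged design* $d^\circ$ has treatments $a_1,\dots,a_s$, $b_1,\dots,b_s$ and $w$. Its blocks are the pairs $\{a_i,b_j\}$ other than $\{a_1,b_1\},\dots,\{a_y,b_y\}$, the pairs $\{w,a_i\}$ with $i\le y$, and the pairs $\{w,b_j\}$ with $j\le s-y$.

The bridged design is nearly equireplicate. When $y=s/2$ it is a regular graph design, and its graph occurs in the work of Lo (2009) on regular graphs with few triangles.

For $s=3$ and $y=1$ the designs $d^*$ and $d^\circ$ are as follows, with columns as blocks:
$$\begin{bmatrix}1&1&1&2&2&2&3&3&3&4&4\\5&6&7&5&6&7&5&6&7&5&6\end{bmatrix},\qquad
\begin{bmatrix}1&1&1&2&2&2&3&3&3&4&4\\4&6&7&5&6&7&5&6&7&5&6\end{bmatrix}.$$

**3. Some technical tools.** From now on $p>0$ is fixed and $s\to\infty$. The symbols $O$ and $o$ refer to an arbitrary sequence of parameters and designs, and are uniform over treatments. Put
$$c=c_p=\frac{2p+2^{-p}}{p+1},\qquad x_p=1-\frac1{c_p}.$$
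Then $1<c<2$ and $0<x_p<1/2$. For the A-criterion, $c_1=5/4$ and $x_1=1/5$.

Every design in $\Omega_{(s,y)}$ has mean eigenvalue $\alpha=s+1-x$. Define $F$ on $(0,\infty)$ by $F(\alpha)=F'(\alpha)=0$ and $F''(\theta)=(\alpha/\theta)^{p+2}$, and put $\Psi(d)=\sum_iF(\theta_i)$. Then
$$\Phi_p(d)^p=\alpha^{-p}\Big\{1+\frac{p(p+1)}{2s\alpha^2}\Psi(d)\Big\},\tag{1}$$
so the problem is to minimize $\Psi$.

Unequal replication and repeated blocks are measured by the nonnegative integers
$$u=\tfrac12\sum_i(r_i-s)(r_i-s-1),\qquad v=\sum_{i<j}\lambda_{ij}(\lambda_{ij}-1).$$
Expanding $\operatorname{tr}(L^2)$ gives $\sum_i(\theta_i-\alpha)^2=V_0+2(u+v)$, where $V_0=s^2+s-2y^2/s$. Hence, with $G(\theta)=\frac12(\theta-\alpha)^2-F(\theta)$,
$$\Psi(d)=\tfrac12V_0+u+v-\sum_iG(\theta_i).\tag{2}$$
We have $G(\alpha)=G'(\alpha)=0$ and $G''(\theta)=1-(\alpha/\theta)^{p+2}$. It follows that
$$\begin{aligned}G'(\theta)&=\tfrac12cs+O(1+|\theta-t|)&&\text{for }\theta\ge\alpha,\\ G'(\theta)&=\frac{p+2}{2s}(\theta-\alpha)^2\{1+O(s^{-1/2})\}&&\text{for }\theta=\alpha+O(\sqrt s).\end{aligned}\tag{3}$$

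Finally, put $\Psi_0=\frac12V_0-G(t)$ and $\eta=t-\theta_1$. By Rayleigh's principle,
$$\eta=\min_\phi\frac{\sum_{i<j}(1-\lambda_{ij})(\phi_i-\phi_j)^2}{\sum_i(\phi_i-\bar\phi)^2},\tag{4}$$
where $\phi$ ranges over nonconstant vectors and $\bar\phi$ is its mean.

The three lemmas below are proved in the Appendix. The first is a quantitative form of the two-moment argument of Cheng (1978).

LEMMA 1. *We have $\Psi(d)\le\Psi_0+O(s)$ if and only if $u+v=O(s)$ and $\eta=O(1)$. In that case*
$$\Psi(d)=\Psi_0+u+v+\tfrac12cs\eta+O(\sqrt s).$$

A *split* is a partition of the treatments into two groups $X$ and $Y$. Given a split, put $\sigma_i=1$ on $X$ and $\sigma_i=-1$ on $Y$. Put $E_{ij}=\lambda_{ij}-1$ if $\sigma_i\ne\sigma_j$, and $E_{ij}=\lambda_{ij}$ otherwise. A block is *internal* if both its treatments are in the same group. Let $I_i$ be the number of internal blocks containing $i$. Let $I_X$ and $I_Y$ be the numbers of internal blocks in the two groups, and let $I=I_X+I_Y$.

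LEMMA 2. *If $\Psi(d)\le\Psi_0+O(s)$, then there is a split with $|X|=s+O(1)$, $\sum_{i<j}E_{ij}^2=O(s)$, $I_i\le s/2+O(\sqrt s)$ for all $i$, and*
$$\tfrac12s\eta\ge y+I-\frac1s\sum_iI_i^2-O(\sqrt s).$$

Let $a_{ij}$ be the contrast with entry $1$ at $i$, entry $-1$ at $j$ and zeros elsewhere. In the third lemma the $\lambda_{ij}$ may be any nonnegative real numbers.

LEMMA 3. *Assume that $|X|=s+O(1)$, $\sum_{i<j}E_{ij}^2=O(s)$, $\max|r_i-s|=o(\sqrt s)$ and $\max\lambda_{ij}=o(\sqrt s)$. Put $f_i=\sigma_i(1-2I_i/s)$ and $N_{ij}=\sum_l(\lambda_{il}-\lambda_{jl})^2$. Then $q_{ij}=a_{ij}^\top G'(L)a_{ij}$ satisfies*
$$q_{ij}=\frac c4(f_i-f_j)^2+\frac{p+2}2\Big\{\frac{N_{ij}}s-\frac{(f_i-f_j)^2}2\Big\}+o(1).$$

In particular, if $\sum_lE_{il}^2$ and $\sum_lE_{jl}^2$ are both $o(s)$, then
$$q_{ij}=c+o(1)\ \text{ if }\sigma_i\ne\sigma_j,\qquad q_{ij}=o(1)\ \text{ if }\sigma_i=\sigma_j.\tag{5}$$

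To compare two designs $d_0$ and $d_1$, we join their concurrences by a straight line, with parameter $\tau\in[0,1]$, and differentiate $\operatorname{tr}G(L)$ along it. Write $\Delta$ for the value at $d_1$ minus the value at $d_0$. Then (2) gives
$$\Delta\Psi=\Delta u+\Delta v-\sum_{i<j}\Delta\lambda_{ij}\int_0^1q_{ij}(\tau)\,d\tau.\tag{6}$$
The assumptions of Lemma 3 are convex, so they hold along the line if they hold at both ends.

**4. Optimality of trimmed bipartite designs.** In this section we show that $d^*$ is optimal when $x$ is below $x_p$, and we describe the optimal designs when $x$ is above $x_p$. Let $h$ be the function of period one with $h(\xi)=\xi(1-\xi)$ on $[0,1]$. It is a concave increasing function of the distance to the nearest integer, and vanishes at the integers. Hence it is even and subadditive. We write $z^+=\max(z,0)$.

LEMMA 4. *The designs of Definitions 2 and 3 satisfy*
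$$\Psi(d^*)\le\Psi_0+cy+y+O(\sqrt s),\qquad\Psi(d^\circ)\le\Psi_0+cy+cy(1-x)+O(\sqrt s).$$

LEMMA 5. *Assume that $\Psi(d)\le\Psi_0+O(s)$, and take the split of Lemma 2. Put $\xi_i=I_i/s$ and $Z=\{i:I_i>s^{3/4}\}$. Let $I'$ be the number of internal blocks disjoint from $Z$, and put*
$$\Xi=s+1-|X|+\sum_{i\in Z}\sigma_i\xi_i.$$
*The groups can be named so that $\Xi\le1/2$. Moreover, $I=I'+s\sum_Z\xi_i+o(s)$, $\sum_Zh(\xi_i)\ge h(\Xi)$, and*
$$\Psi(d)-\Psi_0-cy\ge u+v+cI'+cs\sum_{i\in Z}h(\xi_i)-o(s),\tag{7}$$
$$u+I'\ge s(x-\Xi)^+-o(s).\tag{8}$$

THEOREM 6. *Let $p>0$ and $\varepsilon>0$. For all sufficiently large $s$ and all $y$ with $1\le y\le(x_p-\varepsilon)s$, the trimmed bipartite design is the unique $\Phi_p$-optimal design in $\Omega_{(s,y)}$, up to relabeling. In particular, no optimal design is nearly equireplicate, although the mean replication exceeds $s$.*

THEOREM 7. *Let $p>0$, and assume that $y/s$ tends to a limit in $(x_p,1/2]$. Then a $\Phi_p$-optimal design has $u=o(s)$ and $v=o(s)$, so the trimmed bipartite design is not optimal for large $s$. For the split of Lemma 2, one treatment $w$ lies in $y+o(s)$ internal blocks, and there are only $o(s)$ other internal blocks.*

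PROOF OF LEMMA 4. Neither design has a repeated block, so $v=0$, and $\eta\ge0$ by (4).

For $d^*$ we have $u=y$. Take $\phi=\pm1$ on the two groups. The numerator in (4) is $4y$ and the denominator is $t+O(1)$, so $\frac12s\eta\le y+O(1)$.

For $d^\circ$ we have $u=0$. Take $\phi=1$ on the $a_i$, $\phi=-1$ on the $b_j$ and $\phi_w=1-2x$. The numerator is
$$4y+(s-y)(2x)^2+y(2-2x)^2=4y+4y(1-x),$$
so $\frac12s\eta\le y+y(1-x)+O(1)$. Lemma 1 gives both inequalities. $\square$

PROOF OF LEMMA 5. Interchanging $X$ and $Y$ replaces $\Xi$ by $1-\Xi$, so we may assume that $\Xi\le1/2$. Because $h$ is even, periodic and subadditive, $h(\Xi)\le\sum_Zh(\xi_i)$.

We have $I\le\sum E_{ij}^2=O(s)$, so $|Z|=O(s^{1/4})$. By the Cauchy–Schwarz inequality, at most $|Z|(\sum E_{ij}^2)^{1/2}=o(s)$ internal blocks are contained in $Z$. Hence
$$I=I'+s\sum_Z\xi_i+o(s),\qquad I_X-I_Y=s\sum_Z\sigma_i\xi_i+R\quad\text{with }|R|\le I'+o(s).$$
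Also $\sum_{i\notin Z}I_i^2\le2Is^{3/4}=o(s^2)$. Substituting in Lemmas 1 and 2 gives (7).

Counting the plots which receive a treatment in $X$, we obtain
$$\sum_{i\in X}(r_i-s)=b+I_X-I_Y-s|X|=s(\Xi-x)+R.$$
Every integer $\delta$ satisfies $\frac12\delta(\delta-1)\ge(-\delta)^+$. Thus $u\ge s(x-\Xi)-R$ and $u\ge0$, which gives (8). $\square$

PROOF OF THEOREMS 6 AND 7. Take a sequence of optimal designs $d$. By Lemma 4, Lemma 5 applies to them. Since $\Xi$ is bounded, it is enough to consider a subsequence on which $x$ and $\Xi$ converge, with $\lim x\ne x_p$.

Put $H(\xi)=(x-\xi)^++c\,h(\xi)$ for $\xi\le1/2$. This function is at least $x+|\xi|$ for $\xi\le0$, strictly concave on $[0,x]$ and strictly increasing on $[x,1/2]$. Its minimum is therefore the smaller of $H(0)=x$ and $H(x)=cx(1-x)$. The minimum is attained only at $0$ if $x<x_p$, and only at $x$ if $x>x_p$.

By Lemma 4, the left-hand side of (7) is at most $s\min H+o(s)$. The right-hand side, apart from its error term, is
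$$sH(\Xi)+\{u+I'-s(x-\Xi)^+\}+v+(c-1)I'+cs\Big\{\sum_Zh(\xi_i)-h(\Xi)\Big\}.$$
By Lemma 5, each term after the first is at least $-o(s)$. Consequently $H(\Xi)=\min H+o(1)$, and
$$v=o(s),\quad I'=o(s),\quad u=s(x-\Xi)^++o(s),\quad\sum_Zh(\xi_i)=h(\Xi)+o(1).\tag{9}$$

Suppose first that $\lim x>x_p$. Then $\Xi=x+o(1)$, so $u=o(s)$. Let $w$ maximize $\xi_i$ over $Z$. The distance from $\Xi$ to the nearest integer is at most $\sum_Z\xi_i$, so (9) gives
$$x(1-x)+o(1)=\sum_Z\xi_i(1-\xi_i)\ge(1-\xi_w)x-o(1).$$
Thus $\xi_w\ge x-o(1)$. On the other hand, $h(\xi_w)\le h(x)+o(1)$ and $\xi_w\le1/2+o(1)$. So $\xi_w=x+o(1)$, and then the remaining $\xi_i$ with $i\in Z$ have sum $o(1)$. This establishes Theorem 7.

Suppose now that $\lim x<x_p$. Then $\Xi=o(1)$. By (9) and the bound $\xi_i\le1/2+o(1)$, we have $\sum_Z\xi_i=o(1)$. Therefore $I=o(s)$ and $u=y+o(s)$. The integer $s+1-|X|$ is $o(1)$, so $|X|=s+1$ and $|Y|=s$ for large $s$. It remains to remove the error terms.

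Let $g_i=s-r_i$ for $i\in X$ and $g_i=s+1-r_i$ for $i\in Y$. Then
$$u=\tfrac12\sum_ig_i(g_i-1)+\sum_{i\in X}g_i,\qquad\sum_{i\in X}g_i=y+I_Y-I_X.$$
Hence the quantity $J=u+v+cI-y$, which is $o(s)$, can be written as a sum of nonnegative terms:
$$J=\tfrac12\sum_ig_i(g_i-1)+v+(c-1)I_X+(c+1)I_Y.\tag{10}$$
In particular, $\max|g_i|=o(\sqrt s)$.

Put $U_i=\sum(\lambda_{ij}-1)^+$, summed over $j$ in the group not containing $i$, and $U=\frac12\sum_iU_i$. Then $U\le v$. Consider the graph of those pairs between $X$ and $Y$ which are not blocks. It has $y+I+U$ edges, and vertex $i$ has degree $g_i+I_i+U_i$. We can reduce it to a matching by deleting at most $\sum_i(g_i-1)^++2I+2U$ edges, which is $O(J)$ by (10). A further $O(J)$ deletions or additions give a matching with exactly $y$ edges. So there is a trimmed bipartite design $d^*$ with groups $X$ and $Y$ such that
$$\sum_{i<j}|\lambda_{ij}(d)-\lambda_{ij}(d^*)|=O(J).\tag{11}$$

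For each treatment $i$, the design $d$ has $\sum_l|E_{il}|=g_i+2I_i+2U_i=o(s)$. Therefore
$$\sum_lE_{il}^2\le\sum_l|E_{il}|+2v=o(s).$$
So Lemma 3 and (5) apply to every pair, all along the line from $d^*$ to $d$. The design $d$ has $I$ fewer blocks between the groups than $d^*$. Thus (6) and (11) give
$$\Psi(d)-\Psi(d^*)=(u-y)+v+cI+o(1)J=\{1+o(1)\}J.$$
Because $d$ is optimal and $J\ge0$, we have $J=0$ for large $s$. Then $d=d^*$ by (11), and Theorem 6 is established. $\square$

**5. Efficiency of nearly equireplicate designs.** We first measure what is lost by insisting on nearly equal replication in the range of Theorem 6. We then turn to the case $y=s/2$, where equal replication is possible.

5.1. *Efficiency below the threshold.* The efficiency of a design $d$ is $\operatorname{Eff}(d)=\min_{d'}\Phi_p(d')/\Phi_p(d)$.

PROPOSITION 8. *Assume that $y/s$ tends to a limit in $(0,x_p)$. Then the bridged design and the best nearly equireplicate design in $\Omega_{(s,y)}$ both have efficiency*
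$$1-\frac{(p+1)\,x\,\{c(1-x)-1\}}{2s^2}+o(s^{-2}).$$

PROOF. Let $d$ be either design. Then $\Psi(d)\le\Psi(d^\circ)$, so Lemma 5 applies, with $u=0$. By (7) and (8),
$$\Psi(d)-\Psi_0-cy\ge cs\{(x-\Xi)^++h(\Xi)\}-o(s)\ge csx(1-x)-o(s).$$
Lemma 4 gives the reverse inequality. The proof of Theorem 6 shows that the minimum of $\Psi$ is $\Psi_0+cy+y+o(s)$. Since $\Psi_0=O(s^2)$, the result follows from (1). $\square$

Table 1 gives the threshold for several criteria. It tends to $0$ as $p\to0$, which is the D-criterion, and to $1/2$ as $p\to\infty$.

TABLE 1

| $p$ | 1/4 | 1/2 | 1 | 2 | 4 | 8 | 16 |
|---|---|---|---|---|---|---|---|
| $c_p$ | 1.07 | 1.14 | 1.25 | 1.42 | 1.61 | 1.78 | 1.88 |
| $x_p$ | 0.07 | 0.12 | 0.20 | 0.29 | 0.38 | 0.44 | 0.47 |

REMARK. For the A-criterion the loss of efficiency is asymptotically $x(1-5x)/(4s^2)$, which is at most $1/(80s^2)$. Nearly equal replication thus remains good practical advice here, but it cannot be assumed in a proof of optimality or in an exhaustive search.

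EXAMPLE. Take $p=1$ and $y=1$, and put $P=s(s+1)$. Let $T_0$ be the value of $T=\sum_i\theta_i^{-1}$ for the complete bipartite design with groups of sizes $s+1$ and $s$. The formula for a rank-one change of an inverse, applied for $d^\circ$ after separating the contrasts which change sign under the interchange of $w$ with $a_1$ and $b_s$ with $b_1$, gives
$$T(d^*)-T_0=\frac{2s^2/P+1/t}{s^2-s},\qquad T(d^\circ)-T_0=\frac{(2s^2-2s-1)/P+2/t}{s^2-s+1}+\frac t{P(P-1)}.$$
For $s=11$ these are $0.017062$ and $0.017060$. For $s=12$ they are $0.014289$ and $0.014311$. So $d^*$ overtakes $d^\circ$ at $25$ treatments in $155$ blocks.

5.2. *Regular graph designs.* When $y=s/2$, the treatment $w$ of Theorem 7 is compared about equally often with each group. For large $p$ it pays to give this treatment extra replication.

THEOREM 9. *Let $p\ge8$, let $s$ be even and sufficiently large, and let $y=s/2$. Then $\Omega_{(s,y)}$ contains a regular graph design with replication $s$, but every $\Phi_p$-optimal design has a treatment whose replication exceeds $s+(p-8)/4$.*

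PROOF. The bridged design is a regular graph design. Let $d$ be optimal, and take the split and the treatment $w$ of Theorem 7. Since $u+v=o(s)$, the assumptions of Lemma 3 hold.

Every treatment $i\ne w$ has $I_i=o(s)$. As in the proof of Theorem 6, it follows that $\sum_lE_{il}^2=o(s)$. The treatment $w$ has $s/2+o(s)$ blocks with each group, and $\sum_l\lambda_{wl}^2=s+o(s)$. So for $i\ne w$ we have $f_w=o(1)$, $f_i=\sigma_i+o(1)$ and $N_{iw}=s+o(s)$. Lemma 3 gives
$$q_{iw}=\frac{c+p+2}4+o(1).$$

Choose $i\ne w$ with $\lambda_{iw}=0$. Only $o(s)$ treatments have replication below $s$. So we can choose $j\ne w$, in the group not containing $i$, with $\lambda_{ij}\ge1$ and $r_j\ge s$. Replace one block $\{i,j\}$ by $\{i,w\}$. Then $\Delta u=r_w-r_j+1$ and $\Delta v\le0$. By (5) and (6),
$$0\le\Delta\Psi\le r_w-s+1+c-\frac{c+p+2}4+o(1).$$
Hence $r_w\ge s+(p-2-3c)/4-o(1)$. The result follows because $c<2$. $\square$

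## APPENDIX

PROOF OF LEMMA 1. Put $V=\sum_i(\theta_i-\alpha)^2=V_0+2(u+v)$. Note that $t-\alpha=s+x$ and $V\ge V_0\ge s^2$.

Assume that $u+v=O(s)$ and $\eta=O(1)$. Then
$$\sum_{i\ge2}(\theta_i-\alpha)^2=V-(s+x-\eta)^2=O(s).$$
So $\theta_i=\alpha+O(\sqrt s)$ for $i\ge2$, and (3) gives $\sum_{i\ge2}G(\theta_i)=O(\sqrt s)$. Also, by (3), $G(\theta_1)=G(t)-\frac12cs\eta+O(1)$. Substitution in (2) gives the stated expansion, and with it $\Psi(d)\le\Psi_0+O(s)$.

Conversely, assume that $\Psi(d)\le\Psi_0+O(s)$. We have
$$\Psi_0=F(t)+\tfrac12\{V_0-(s+x)^2\}=F(\alpha+s)+O(s).$$
Write $F(\theta)=(\theta-\alpha)^2K(\theta)$, where
$$K(\theta)=\int_0^1(1-\tau)F''\{\alpha+\tau(\theta-\alpha)\}\,d\tau.$$
The function $K$ is decreasing, and $-K'$ is at least a positive constant times $1/s$ on $[\alpha,3\alpha]$. Put $z=\sqrt V$. Then $z\ge s$ and $\alpha\le\theta_1\le\alpha+z$, so
$$F(\alpha+s)+O(s)\ge\Psi(d)\ge VK(\theta_1)\ge VK(\alpha+z)=F(\alpha+z)\ge F(\alpha+s).$$
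On $[\alpha+s,\infty)$, the derivative $F'$ is at least a positive constant times $s$. Hence $z=s+O(1)$, which gives $u+v=O(s)$. The same chain shows that $K(\theta_1)-K(\alpha+z)=O(1/s)$. So $\theta_1=\alpha+z+O(1)$, which gives $\eta=O(1)$. $\square$

PROOF OF LEMMA 2. Put $\delta_i=r_i-s$. By Lemma 1, $\sum_i\delta_i^2=2u+s-2y=O(s)$. Hence $\sum_i|\delta_i|=O(s)$ and $\delta_i=O(\sqrt s)$. Also $\sum_j\lambda_{ij}^2\le r_i+v=O(s)$.

Let $\phi$ be an eigenvector for $\theta_1$, with $\sum_i\phi_i=0$ and $\sum_i\phi_i^2=t$. It satisfies
$$(\theta_1-r_i)\phi_i=-\sum_j\lambda_{ij}\phi_j,\tag{12}$$
so $\phi_i=O(1)$ by the Cauchy–Schwarz inequality. By (4),
$$t\eta=\sum_{i<j}(1-\lambda_{ij})(\phi_i-\phi_j)^2.\tag{13}$$
The terms with $\lambda_{ij}\ge2$ contribute $O(v)=O(s)$. Therefore
$$\sum_{i<j:\,\lambda_{ij}=0}(\phi_i-\phi_j)^2=O(s),\qquad\sum_{i<j}\lambda_{ij}(\phi_i+\phi_j)^2=(2s-\theta_1)t+2\sum_i\delta_i\phi_i^2=O(s).\tag{14}$$
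Adding these gives $\sum_{i<j}(|\phi_i|-|\phi_j|)^2=O(s)$. If $\mu$ is the mean of the $|\phi_i|$, this sum equals $t^2(1-\mu^2)$. So $\sum_i(|\phi_i|-1)^2=2t(1-\mu)=O(1)$.

Define the split by $X=\{i:\phi_i\ge0\}$, and write $\phi=\sigma+\epsilon$. We have just shown that $\|\epsilon\|=O(1)$. To bound $\sum E_{ij}^2$, consider three kinds of pair.

1. Pairs with $\lambda_{ij}\ge2$ contribute at most $2v$.
2. Only $O(1)$ treatments have $|\phi_i|<1/2$, and the remaining pairs involving them contribute $O(s)$.
3. Every other pair with $E_{ij}\ne0$ contributes $1$, and also contributes at least $1$ to one of the sums in (14).

So $\sum E_{ij}^2=O(s)$, and in particular $I=O(s)$. Since $\sum_Xr_i-\sum_Yr_i=2(I_X-I_Y)$ and $\sum|\delta_i|=O(s)$, we obtain $|X|=s+O(1)$.

We have $\sum_j\lambda_{ij}\sigma_j=\sigma_i(2I_i-r_i)$ and $\sum_j\lambda_{ij}\epsilon_j=O(\sqrt s)$. So (12) gives
$$\phi_i=\sigma_i(1-2I_i/s)+O(s^{-1/2}).\tag{15}$$
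Because $\sigma_i\phi_i\ge0$, it follows that $I_i\le s/2+O(\sqrt s)$.

It remains to evaluate (13). Put $m_i=-\sum E_{ij}$, summed over $j$ in the group not containing $i$, and $M=\sum_Xm_i$. Then
$$m_i=I_i-\delta_i+O(1),\qquad M=|X||Y|-b+I=y+I+O(1).$$
Expanding (13), we find
$$t\eta=\sum_{i<j:\,\sigma_i=\sigma_j}(\epsilon_i-\epsilon_j)^2+4M+4\sum_im_i\sigma_i\epsilon_i-\sum_{i<j}E_{ij}(\epsilon_i-\epsilon_j)^2.$$
The two normalizations of $\phi$ give $\sum_i\epsilon_i=O(1)$ and $\sum_i\sigma_i\epsilon_i=O(1)$. So $\epsilon$ has sum $O(1)$ on each group, and the first term is $s\|\epsilon\|^2+O(1)$. The last term is $O(\sqrt s)$, because the row sums and the Frobenius norm of $(E_{ij})$ are $O(\sqrt s)$. Completing the square in each $\epsilon_i$, we obtain
$$t\eta\ge4M-\frac4s\sum_im_i^2-O(\sqrt s).$$
Finally, $\sum_im_i^2=\sum_iI_i^2+O(s^{3/2})$ and $t\eta/4=\frac12s\eta+O(1)$. $\square$

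PROOF OF LEMMA 3. Let $L_0$ be the matrix $L$ of the complete bipartite design on $X$ and $Y$. On contrasts it has the simple eigenvalue $t$, with eigenvector $\sigma-\bar\sigma\mathbb 1$, and its other eigenvalues are $|X|$ and $|Y|$. The row sums and the Frobenius norm of $(E_{ij})$ are $O(\sqrt s)$, so the operator norm of $L-L_0$ is $O(\sqrt s)$.

We use two standard perturbation results for symmetric matrices [see Bhatia (1997)]. By Weyl's inequality, each ordered eigenvalue moves by at most the norm of the perturbation. By the Davis–Kahan theorem, a unit eigenvector of a simple eigenvalue moves by at most a constant times this norm divided by the spectral gap. Thus $\theta_1=t+O(\sqrt s)$ and $\theta_i=\alpha+O(\sqrt s)$ for $i\ge2$. Moreover, $\theta_1$ has an eigenvector $\phi=\sigma+\epsilon$ with $\|\phi\|^2=t$ and $\|\epsilon\|=O(1)$. Since $\sum_j\lambda_{ij}^2=O(s)$, the derivation of (15) applies, and gives $\phi_i=f_i+o(1)$.

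Now decompose $a_{ij}$ along the eigenvectors of $L$ and use (3). The contribution of $\theta_1$ to $q_{ij}$ is
$$G'(\theta_1)\frac{(\phi_i-\phi_j)^2}t=\frac c4(f_i-f_j)^2+o(1).$$
The other eigenvalues contribute
$$\frac{p+2}{2s}\Big\{\|La_{ij}-\alpha a_{ij}\|^2-(\theta_1-\alpha)^2\frac{(\phi_i-\phi_j)^2}t\Big\}\{1+O(s^{-1/2})\}.$$
The entries of $La_{ij}-\alpha a_{ij}$ at $i$ and $j$ are $o(\sqrt s)$, and its entry at any other $l$ is $\lambda_{jl}-\lambda_{il}$. So its squared norm is $N_{ij}+o(s)$, where $N_{ij}=O(s)$. Since $(\theta_1-\alpha)^2/t=s/2+o(s)$, the lemma follows. $\square$

## REFERENCES

BAILEY, R. A. (2007). Designs for two-colour microarray experiments. *J. Roy. Statist. Soc. Ser. C* **56** 365–394.

BAILEY, R. A. and CAMERON, P. J. (2009). Combinatorics of optimal designs. In *Surveys in Combinatorics 2009* 19–73. Cambridge Univ. Press.

BAILEY, R. A. and CAMERON, P. J. (2013). Using graphs to find the best block designs. In *Topics in Structural Graph Theory* (L. W. Beineke and R. J. Wilson, eds.) 282–317. Cambridge Univ. Press. arXiv:1111.3768.

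BHATIA, R. (1997). *Matrix Analysis*. Springer, New York.

CHENG, C.-S. (1978). Optimality of certain asymmetrical experimental designs. *Ann. Statist.* **6** 1239–1261.

CHENG, C.-S. (1981). Maximizing the total number of spanning trees in a graph: Two related problems in graph theory and optimum design theory. *J. Combin. Theory Ser. B* **31** 240–248.

CHENG, C.-S. (1992). On the optimality of (M.S)-optimal designs in large systems. *Sankhyā Ser. A* **54** 117–125.

CHENG, C.-S. and WU, C. F. (1981). Nearly balanced incomplete block designs. *Biometrika* **68** 493–500.

GHOSH, A., BOYD, S. and SABERI, A. (2008). Minimizing effective resistance of a graph. *SIAM Rev.* **50** 37–66.

JOHN, J. A. and MITCHELL, T. J. (1977). Optimal incomplete block designs. *J. Roy. Statist. Soc. Ser. B* **39** 39–43.

JONES, B. and ECCLESTON, J. A. (1980). Exchange and interchange procedures to search for optimal designs. *J. Roy. Statist. Soc. Ser. B* **42** 238–243.

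KIEFER, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.) 333–353. North-Holland, Amsterdam.

LO, A. S. L. (2009). Triangles in regular graphs with density below a half. *Combin. Probab. Comput.* **18** 435–440.

PETINGI, L. and RODRIGUEZ, J. (2002). A new technique for the characterization of graphs with a maximum number of spanning trees. *Discrete Math.* **244** 351–373.

SHAH, K. R. and DAS, A. (1992). Binary designs are not always the best. *Canad. J. Statist.* **20** 347–351.
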